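# The existence of bounded-hypertreewidth overapproximations of conjunctive queries is decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A GHW(k)-overapproximation of a conjunctive query q is a minimal query of generalized hypertreewidth at most k that contains q. Barceló, Romero and Zeume showed that its existence is decidable in 2EXPTIME for k = 1 and left decidability open for every k > 1. We prove that the problem is decidable for all k, and EXPTIME-complete when k is part of the input. For k = 1 it is P-complete, and for each fixed k ≥ 2 it is NP-hard. When an overapproximation exists, there is one of single-exponential size, and exponential size can be necessary for every k.

## 1. Introduction

Let GHW(k) be the class of conjunctive queries (CQs) of generalized hypertreewidth at most k. These queries can be evaluated in polynomial time for fixed k, and GHW(1) is the class of acyclic queries.

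A *GHW(k)-overapproximation* of a CQ q is a query q′ ∈ GHW(k) that is minimal under containment subject to q ⊆ q′. The notion is due to Barceló, Libkin and Romero [2]. Overapproximations need not exist, and the *existence problem* asks whether a given q has one.

### Previous results

The best results I know of are those of Barceló, Romero and Zeume [3].

- For k = 1, existence is in 2EXPTIME, and an overapproximation can be computed in triple-exponential time. Both bounds drop by one exponential for fixed arity.
- For k = 1 and Boolean queries over binary schemas, existence is in P.
- For k = 1, overapproximations can require exponential size.
- For k > 1, **decidability is left open**. They recast it as a boundedness question for an existential pebble game.

The related work on most-specific fitting tree queries [7] concerns acyclic queries over unary and binary relations.

### New results

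Schemas are arbitrary, and queries may have free variables.

**Theorem 1.** Let q be a CQ of length n, and let k ≥ 1. If q has a GHW(k)-overapproximation, then it has one with $2^{O(n^4\log n)}$ atoms. One can decide existence, and compute an overapproximation if there is one, in time $2^{\mathrm{poly}(n)}$. Neither bound depends on k. With k part of the input, the existence problem is EXPTIME-complete.

**Theorem 2.** For k = 1, the existence problem is P-complete.

**Theorem 3.** A self-join-free CQ has a GHW(k)-overapproximation if and only if it belongs to GHW(k). Consequently, the existence problem is NP-hard for every fixed k ≥ 2.

**Theorem 4.** For all k, d ≥ 1 there is a Boolean CQ with $4k^2d$ atoms, over one binary and one ternary relation, that has a GHW(k)-overapproximation but none with fewer than $(2k)^d$ variables.

### Method

The method has parallels in the work of ten Cate and Dalmau on frontiers and exact learning [6]. Their frontier constructions are analysed through one observation: if a structure projects onto a tree-like core, then any homomorphism back, composed with the projection, is an automorphism. Their learning algorithm uses a second observation: a positive example that has been minimized with membership queries is a surjective image of the hidden query.

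The unknown overapproximation B can be viewed as the hidden query. The pebble game played from q serves as its membership oracle. There is a homomorphism B → q, but usually none back. However, Duplicator's winning strategy can replace the missing homomorphism on each bag of a decomposition.

It follows that B has few orbits under its automorphism group, and that variables in a common bag are close together. These two properties force B to have a description of polynomial length. For k = 1, minimization lets us read the orbits of B directly from q.

## 2. Preliminaries

### Queries and decompositions

A query is a finite set of atoms. We treat its free variables as *constants*, which all maps fix. From now on, "variable" means existentially quantified variable.

Write V(A) and V(α) for the variables of a query A and of an atom α. Write A → D if there is a homomorphism from A to D. A *core* is a query all of whose endomorphisms are automorphisms. Every query retracts onto a core, which is a smallest query equivalent to it.

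Two distinct variables are *adjacent* if they occur in a common atom. Paths, components and distances refer to this graph. A[X] is the subgraph induced by X, and N(X) is the set of neighbours of X outside X.

A set of variables is *k-covered* if it is contained in the union of at most k sets V(α). A *width-k decomposition* is a tree decomposition of the graph in which all bags are k-covered. Every V(α) lies in some bag. As in [3], GHW(k) consists of the queries that have such a decomposition. The core of a query in GHW(k) is again in GHW(k): intersect the bags with the core, and apply the retraction to the covering atoms.

We use the usual normal form for decompositions (cf. [10]). Recursively, call a nonempty connected set C *decomposable* if there is a k-covered set β such that N(C) ⊊ β ⊆ C ∪ N(C) and every component of C∖β is decomposable.

**Lemma 5.** A query is in GHW(k) if and only if all its components are decomposable. In that case, the sets β chosen in the recursion, together with an empty root, form a width-k decomposition.

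*Proof.* Suppose the recursion succeeds. An atom meeting C either has all its variables in β or meets a component of C∖β. Each such component has all its neighbours in β. Hence the recursion tree is a tree decomposition.

Conversely, take a rooted width-k decomposition with bags χ(t). For connected C, let t(C) be the topmost node whose bag meets C. We show by induction on |C| that C is decomposable whenever N(C) ⊆ χ(t(C)).

Put β = χ(t(C)) ∩ (C ∪ N(C)), and let C′ be a component of C∖β. Then t(C′) is strictly below t(C). Each variable of N(C′) occurs both in χ(t(C)) and in a bag at or below t(C′). It therefore belongs to χ(t(C′)), and induction applies. ∎

### The cover game

We use the existential k-cover game of Chen and Dalmau [8]. A *strategy* from A to D is a nonempty family of maps from k-covered subsets of V(A) to the variables and constants of D, such that:

1. Each map f sends every atom α with V(α) ⊆ dom f to an atom of D.
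2. The family is closed under restriction.
3. (*Forth.*) Each map extends, within the family, to every k-covered superset of its domain.

The target D may be infinite. Write $A\to_k D$ if a strategy exists. The union Win(A,D) of all strategies is then itself a strategy, and its members are called *winning*. The restrictions of a homomorphism to k-covered sets are winning.

**Fact 6** ([3]). A query B ∈ GHW(k) is a GHW(k)-overapproximation of q if and only if B → q and $q\to_k B$. Overapproximations are unique up to equivalence.

These conditions force the free tuples of q and B to have the same equality pattern, which justifies treating them as shared constants.

Call Y ⊆ V(B) *good* if it is contained in a bag of some width-k decomposition of B. The next lemma is standard.

**Lemma 7.**

(a) Let f ∈ Win(A,B) and g ∈ Win(B,D), and suppose dom g contains all variables in the image of f. Then g∘f ∈ Win(A,D).

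(b) Every member of Win(B,D) with a good domain extends to a homomorphism B → D.

*Proof.* (a) The variables in the image of a winning map form a k-covered set, as one sees by extending the map to the covering atoms. So the compositions in question form a strategy. To extend g∘f, restrict g to the variables in the image of f, extend f, and then extend g.

(b) Root the decomposition at a bag containing the domain, and extend the map to that bag. Proceed downwards, each time restricting to the intersection with the next bag and extending to that bag. ∎

## 3. Rigidity

Throughout Sections 3, 4.1 and 4.2, assume that q has length n and has a GHW(k)-overapproximation. Let B be its core, fix a homomorphism h: B → q, and put G = Aut(B). Sets related by an element of G are called *conjugate*.

The following resembles the core lemma of [6].

**Lemma 8.** Let Y ⊆ V(B) be good.

(a) The map h sends Y injectively to variables of q, and $(h|_Y)^{-1}$ belongs to Win(q,B).

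(b) Every g ∈ Win(q,B) with domain h(Y) equals $\sigma\circ(h|_Y)^{-1}$ for some σ ∈ G.

(c) Two variables of B with the same image under h lie in the same G-orbit. The same holds for atoms.

*Proof.* The variables in h(Y) form a k-covered set, so there is a winning map with that domain. Let g be any such map. By Lemma 7, $g\circ h|_Y$ extends to an endomorphism σ of B. Since B is a core, σ ∈ G.

Hence $h|_Y$ is injective and takes no constant value. Moreover, $(h|_Y)^{-1}=\sigma^{-1}\circ g$ is winning. This proves (a) and (b).

For (c), let e and e′ be atoms with h(e) = h(e′). Apply (b) with Y = V(e) and $g=(h|_{V(e')})^{-1}$. This gives σ(e) = e′. For variables, use singletons in the same way. ∎

In particular, **every bag of a width-k decomposition of B has at most n elements, and G has at most n orbits on variables and at most n orbits on atoms.**

Few orbits and small width do not by themselves bound the size of a core, as long odd cycles show. The next lemma supplies the missing constraint.

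**Lemma 9.** Let k ≥ 2, let {u,v} be good, and let $a_0,\dots,a_\ell$ be a path in q from h(u) to h(v). Then there are $b_0=u,b_1,\dots,b_\ell=v$ such that each map $a_j\mapsto b_j$ is winning, and consecutive $b_j$ occur together in an atom of B.

*Proof.* Start with the winning map $(h|_{\{u,v\}})^{-1}$. Given a winning map on $\{a_j,a_\ell\}$, choose an atom α containing $a_j$ and $a_{j+1}$. Extend the map to the 2-covered set $V(\alpha)\cup\{a_\ell\}$, and then restrict it to $\{a_{j+1},a_\ell\}$. The image of $a_\ell$ remains v throughout. ∎

## 4. The upper bounds in Theorem 1

### 4.1 Finding a small orbit

**Lemma 10.** Let X ⊆ V(B) be a union of G-orbits, and let K be a component of B[X]. Then some G-orbit O satisfies $1\le|O\cap K|\le 12n^2$.

*Proof.* Let H be the setwise stabilizer of K in G. An automorphism that sends one variable of K into K belongs to H. So the H-orbits on K are the nonempty sets O ∩ K, and there are at most n of them.

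Intersect the bags of a width-k decomposition with K. All distances below are measured in B[K].

*Step 1: two variables in a common bag have distance at most n.*

For k = 1 they are equal or adjacent. For k ≥ 2, the images of two such variables u and v are connected in q[h(K)], and hence are joined there by a path of length less than n. Apply Lemma 9 to this path. By Lemma 8(b), each $b_j$ is conjugate to a variable of K, so it lies in X. The resulting walk from u to v therefore stays in K.

*Step 2: the diameter Δ of K is at most 6n − 2.*

Choose x and y at distance Δ. Consider the bags along the tree path from a bag containing x to a bag containing y. Consecutive bags intersect because K is connected. By Step 1, their distance from x starts at 0, increases by at most n at each step, and ends at Δ − n or more.

Let β be the first of these bags with d(x,β) ≥ Δ/2 − n. Then d(x,β) ≤ Δ/2, so Step 1 also gives d(y,β) ≥ Δ/2 − n.

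The bag β meets every path from x to y. Thus, for any w ∈ K, it meets every path from w to x or every path from w to y. In either case,
$$\Delta\ \ge\ d(w,\beta)+\Delta/2-n .$$
So a fixed z ∈ β is within distance Δ/2 + 2n of every variable of K.

The distance to the orbit Hx is constant on each H-orbit, and it takes every value from 0 to its maximum. Its maximum is therefore at most n − 1. Choose σ ∈ H with d(σx,z) ≤ n − 1. Then
$$\Delta=d(\sigma x,\sigma y)\le (n-1)+\Delta/2+2n ,$$
which proves Step 2.

*Step 3: averaging.*

We use a path-averaging argument of the kind known from the local expansion of symmetric graphs [1]. As in every tree decomposition, some bag β leaves no component of K∖β with more than |K|/2 variables.

Choose two variables of K independently and uniformly, and then choose a uniformly random shortest path P between them. With probability at least 1/2, P meets β. Since |β| ≤ n, some v ∈ β has Pr[v ∈ P] ≥ 1/(2n). The distribution of P is H-invariant, so
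$$\frac{|Hv|}{2n}\ \le\ \mathbb E\,|P\cap Hv|\ \le\ 6n .$$
Thus $|Hv|\le 12n^2$. ∎

### 4.2 A description of polynomial length

Put $s=12n^3$. A *code* is a list of p ≤ n records. Record i contains:

- a set $Z_i$ of at most s variable names, and a subset $N_i\subseteq Z_i$;
- at most $s^2$ permutations of $Z_i$, generating a group $\Gamma_i$;
- at most n atoms over $Z_i$, using the constants and relation symbols of q;
- for some of the indices j > i, one injection $\iota_{ij}:N_j\to Z_i$.

A code can be written with poly(n) bits.

To decode it, construct $D_p,\dots,D_1$ in that order. The query $D_i$ consists of:

- all $\Gamma_i$-images of the atoms in record i;
- for each recorded $\iota_{ij}$ and each $\gamma\in\Gamma_i$, a copy of $D_j$ in which every $z\in N_j$ is renamed $\gamma(\iota_{ij}(z))$ and all other variables are fresh.

The *output* consists of the variable-free atoms of q, together with disjoint copies of those $D_i$ for which $N_i=\emptyset$.

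The output has at most
$$n+n(2n\cdot s!)^n=2^{O(n^4\log n)}$$
atoms. The copies of the sets $Z_i$ form a tree decomposition of it with bags of size at most s.

**Lemma 11.** B is equivalent to the output of some code.

*Proof.* **Regions.** We order the orbits as $O_1,\dots,O_p$ and write $X_i=O_i\cup\dots\cup O_p$. Start with $X_1=V(B)$. Given $X_i$, choose $O_i$ by applying Lemma 10 to any component of $B[X_i]$.

Call a component of $B[X_i]$ that meets $O_i$ an *i-region*. All i-regions are conjugate. Hence every component of $B[X_i]$ contains at most $12n^2$ variables of $O_i$.

For an i-region K, put
$$Z(K)=N(K)\cup(K\cap O_i).$$
The set N(K) misses $X_i$. For j < i, the set $N(K)\cap O_j$ lies in the component of $B[X_j]$ that contains K. Therefore |Z(K)| ≤ s.

The *children* of K are the components of $K\setminus O_i$. Each child is a j-region, where j > i is the least index for which it meets $O_j$. Its neighbours lie in Z(K). In the same way, every component of B is a region.

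Let B⟨K⟩ be the set of atoms that meet K. Such an atom either meets exactly one child or meets none. In the latter case call it *local*. A local atom meets $K\cap O_i$ and has all its variables in Z(K).

**The code.** For each i, choose an i-region $K_i$, and let $G_i$ be its setwise stabilizer. Put $Z_i=Z(K_i)$ and $N_i=N(K_i)$. Let $\Gamma_i$ be the group induced by $G_i$ on $Z_i$. It has a generating set of size at most $\log_2(s!)\le s^2$.

Record one local atom from each $G_i$-orbit of local atoms. An automorphism that sends one local atom of $K_i$ to another sends a variable of $K_i\cap O_i$ into $Z_i\cap O_i\subseteq K_i$, so it belongs to $G_i$. By Lemma 8(c), at most n atoms are recorded.

For each j such that some child of $K_i$ is a j-region, choose $\tau_{ij}\in G$ sending $K_j$ to such a child. Record $\iota_{ij}=\tau_{ij}|_{N_j}$.

**Correctness.** By downward induction on i, we construct homomorphisms
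$$\varphi_i:D_i\to B\langle K_i\rangle,\qquad \psi_i:B\langle K_i\rangle\to D_i$$
that are the identity on $Z_i$. The $\Gamma_i$-images of the recorded atoms are exactly the local atoms, so only the attached copies and the children need attention.

For $\varphi_i$, consider the copy of $D_j$ attached using γ. Choose $\sigma\in G_i$ inducing γ, and map the copy by $\sigma\tau_{ij}\varphi_j$. This is the identity on the variables that the copy shares with $Z_i$.

For $\psi_i$, consider a child K′ that is a j-region. Write $K'=\sigma\tau_{ij}(K_j)$ with σ ∈ G. Since σ sends a child of $K_i$ into $K_i$, it belongs to $G_i$. Map B⟨K′⟩ by $\psi_j(\sigma\tau_{ij})^{-1}$ into the copy of $D_j$ attached using $\sigma|_{Z_i}$. This map fixes N(K′). Distinct children are disjoint and nonadjacent, so these maps combine.

Finally, up to conjugacy, the components of B are exactly the $K_i$ with $N_i=\emptyset$. By Fact 6, B and q have the same variable-free atoms. So B is equivalent to the output. ∎

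Since B is a core, Lemma 11 proves the size bound in Theorem 1.

### 4.3 The algorithm

If k ≥ n, then q ∈ GHW(k), and we return q. Otherwise, enumerate all codes. For each code, compute the core D of its output, and test whether
$$D\in\mathrm{GHW}(k),\qquad D\to q,\qquad q\to_k D .$$
Return D if all three tests succeed. If no code succeeds, report that no overapproximation exists. This is correct by Fact 6 and Lemma 11.

For the running time, let $M=2^{\mathrm{poly}(n)}$ bound the size of an output.

- **Homomorphisms and the core.** The output and its subqueries have tree decompositions with bags of size at most s. Homomorphisms from them can therefore be tested by dynamic programming in time $M^{O(s)}$. To find the core, repeatedly delete an atom whenever the current query maps to the remainder.
- **Width.** There are at most $(M+1)^k2^{kn}$ k-covered sets. Every decomposable set is a component of the complement of one of them. So Lemma 5 gives a dynamic program running in time $2^{\mathrm{poly}(n)}$.
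- **The game.** There are $M^{O(n)}$ partial maps from q to D. Compute Win(q,D) by repeatedly deleting maps that violate the strategy conditions.

There are $2^{\mathrm{poly}(n)}$ codes, so the total time is $2^{\mathrm{poly}(n)}$. Hardness is proved in Section 6.1.

## 5. A polynomial algorithm for k = 1

In this section k = 1, and 1-covered sets are called *guarded*. The algorithm minimizes q as in [6]. It then runs a version of the classical Graham–Yu–Özsoyoğlu acyclicity test that removes a whole orbit at a time.

**Step 1.** Start with A = q. While $A\to_1 A\setminus\{\alpha\}$ for some atom α, delete α.

By Lemma 7 and Fact 6, the resulting A has the same overapproximations as q.

**Step 2.** Compute S = Win(A,A). Reject unless every f ∈ S is an injection into V(A) with $f^{-1}\in S$.

If the test succeeds, "the map a ↦ a′ belongs to S" is an equivalence relation on V(A). Call its classes *colours*. Every member of S preserves colours.

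Let X be a union of colours. A colour c ⊆ X is *removable from X* if there is an atom γ such that K = V(γ) ∩ X meets c and satisfies:

> (R) For every atom α that meets K ∩ c, some f ∈ S maps V(α) ∩ X into K and fixes V(α) ∩ K pointwise.

**Step 3.** Start with X = V(A), and delete removable colours for as long as possible. Accept if and only if X becomes empty.

Every winning map is a restriction of one whose domain is some V(α). Such a map is determined by the image of the atom α, so there are only quadratically many. They can be computed by the usual pairwise-consistency procedure [8]. Thus all three steps take polynomial time, even for unbounded arity.

### 5.1 If an overapproximation exists, the algorithm accepts

Let B be the core overapproximation, let h: B → A, and put G = Aut(B). Every atom α of A is the image of an atom of B. Otherwise $A\to_1B\to A\setminus\{\alpha\}$, contrary to Step 1. So every guarded set of A is h(Y) for some good Y.

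Let f ∈ S have domain h(Y), and let h(Y′) be the set of variables in its image, with Y and Y′ good. Applying Lemma 8(b) to $(h|_{Y'})^{-1}\circ f$ gives
$$f=h\circ\sigma\circ(h|_Y)^{-1}\qquad\text{for some }\sigma\in G .$$
Conversely, every map of this form belongs to S. It is an injection into V(A), and its inverse $h\circ\sigma^{-1}\circ(h|_{\sigma Y})^{-1}$ has the same form. So Step 2 succeeds, and the preimages of the colours under h are exactly the G-orbits.

It remains to show that every nonempty union X of colours has a removable colour. Put $\hat X=h^{-1}(X)$. Root a width-1 decomposition of B, and choose $v\in\hat X$ whose topmost bag is as deep as possible. All neighbours of v in $\hat X$ lie in that bag.

Let e be an atom covering the bag. Then $\hat K=V(e)\cap\hat X$ is the closed neighbourhood of v in $B[\hat X]$. If $v'\in\hat K$ is conjugate to v, its closed neighbourhood in $B[\hat X]$ contains $\hat K$ and has the same size. So it also equals $\hat K$.

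Let c be the colour of h(v), and put γ = h(e). Then $K=V(\gamma)\cap X=h(\hat K)$. Suppose α meets K ∩ c. Restrict $(h|_{\hat K})^{-1}$ to V(α) ∩ K, and extend it to g ∈ Win(A,B) with domain V(α).

The atom g(α) contains a conjugate of v that lies in $\hat K$. By Lemma 8(b), g sends V(α) ∩ X into $\hat X$, and hence into $\hat K$. Thus h∘g witnesses (R).

### 5.2 If the algorithm accepts, an overapproximation exists

Let U be the usual unravelling of A. Its nodes are the finite sequences of atoms of A, and the root has an empty bag. At a node t ending in α, the bag is a copy $u_t(V(\alpha))$ of V(α). The copy map $u_t$ agrees with that of the parent on the variables shared with the preceding atom, and it uses fresh variables elsewhere. We put into U the atom $u_t(\alpha')$ for every α′ with V(α′) ⊆ V(α).

The restrictions of the maps $u_t$ form a strategy, so $A\to_1U$. Every finite-depth truncation $U_d$ is in GHW(1) and maps to A. It therefore suffices to find a *finite* strategy from A to U. Such a strategy is also a strategy into some $U_d$, and then Fact 6 applies.

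Reverse the run of Step 3 to obtain
$$\emptyset=X_0\subset X_1\subset\dots\subset X_p=V(A),$$
where the colour $c_i=X_i\setminus X_{i-1}$ is removable from $X_i$ with witness $K_i$. Condition (R) has the following consequence.

> (R′) Let $Y\subseteq Y'\subseteq X_i$ be guarded, and suppose Y meets $c_i$. Every f ∈ S with domain Y and image in $K_i$ extends to a member of S that maps Y′ into $K_i$.

To see this, first extend f to Y′ within S. The image lies in $V(\alpha)\cap X_i$ for some atom α that meets $K_i\cap c_i$. Now compose with the map given by (R), which fixes f(Y).

We construct finite families $F_i\subseteq\mathrm{Win}(A,U)$, with domains inside $X_i$, such that:

1. If $g\in F_i$ and f ∈ S has its image inside dom g, then $g\circ f\in F_i$. In particular, $F_i$ is closed under restriction.
2. Every member of $F_i$ extends within $F_i$ to every guarded subset of $X_i$ that contains its domain.

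Let $F_0$ consist of the empty map. For each $g\in F_{i-1}$ with domain $K_i\setminus c_i$, choose one winning extension $g^+$ to $K_i$. Define
$$F_i=F_{i-1}\cup\{\,g^+\circ f:\ g^+\text{ chosen above},\ f\in S,\ \mathrm{im}\,f\subseteq K_i\,\}.$$
This family is finite and satisfies (1). Any member whose domain misses $c_i$ already belongs to $F_{i-1}$, by (1) for $F_{i-1}$.

To prove (2), let $g\in F_i$ have domain $Y\subseteq Y'\subseteq X_i$, with Y′ guarded. If Y meets $c_i$, then $g=g_0^+\circ f$ for some $g_0$ and f, and we extend f by (R′).

Otherwise $g\in F_{i-1}$. Extend it within $F_{i-1}$ to a map g′ on $Y'\setminus c_i$. If Y′ misses $c_i$, we are done. If not, send one variable of $Y'\cap c_i$ to a variable of $K_i\cap c_i$, and use (R′) to obtain f ∈ S mapping Y′ into $K_i$.

Since $f^{-1}\in S$, the map $g'\circ f^{-1}$ on $f(Y'\setminus c_i)$ belongs to $F_{i-1}$. Extend it to $g_0\in F_{i-1}$ with domain $K_i\setminus c_i$. Then $g_0^+\circ f$ belongs to $F_i$ and extends g to Y′.

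Thus $F_p$ is a finite strategy. This proves the upper bound in Theorem 2.

## 6. Lower bounds

### 6.1 Hardness in Theorems 1 and 2

The existential ℓ-pebble game is defined like the cover game, with sets of at most ℓ elements in place of k-covered sets. We use two known results.

- Deciding the winner with two pebbles is P-complete [13].
- Deciding the winner on directed graphs is EXPTIME-hard when the number of pebbles is part of the input [4, 13]. Precisely, Berkholz [4, Main Lemma] reduces the EXPTIME-complete ℓ-pebble game of Kasai, Adachi and Iwata [12] to the existential (ℓ+1)-pebble game.

In the game of [12], adding a pebble on an isolated node does not change the winner. So the second result holds for an even number 2k of pebbles.

Let (A,D,2k) be an instance with D nonempty. We may assume that every atom of A has at most two distinct elements. This holds for directed graphs, and other atoms are irrelevant to the two-pebble game.

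Using new relation symbols, construct two Boolean queries.

- $A^*$ extends A by all atoms E(a,a′) with a, a′ ∈ V(A). For each a ∈ V(A), it also has new variables $a_1,\dots,a_{2k}$ and atoms $R_{ij}(a_i,a_j)$ for 0 ≤ i < j ≤ 2k, where $a_0=a$.
- $D^*$ extends D by all atoms E(d,d′), all loops $R_{ij}(d,d)$, and one atom that lists every element of D.

Let q be the disjoint union of $A^*$ and $D^*$. We show that Duplicator wins the 2k-pebble game on (A,D) if and only if q has a GHW(k)-overapproximation.

Suppose Duplicator wins. A k-covered set of q contains at most 2k variables of $A^*$. On these, send each $a_i$ to a and apply her strategy. On $D^*$, use the identity. This shows $q\to_kD^*$. Also $D^*\to q$ and $D^*\in\mathrm{GHW}(1)$, so $D^*$ is an overapproximation.

Conversely, let B be a core overapproximation with h: B → q, and put $X=h^{-1}(V(A^*))$. By Lemma 8(a), every bag contains at most 2k variables of X. So if X is nonempty, B[X] has a vertex of degree at most 2k − 1.

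However, if $h(b)=a_i$, then $a_i\mapsto b$ is winning. For each j ≠ i, extend this map to the R-atom joining $a_i$ and $a_j$. This gives a neighbour of b that h must send to $a_j$. Thus b has at least 2k neighbours in X.

Hence X is empty, and $q\to_kB\to D^*$. The E-atoms make every set of at most 2k elements of A k-covered. Restricting the strategy to those sets wins the 2k-pebble game on (A,D).

The reduction takes polynomial time, and logarithmic space for k = 1. This completes the proofs of Theorems 1 and 2. ∎

### 6.2 Proof of Theorem 3

A query is *self-join-free* if no relation symbol occurs in two of its atoms. A query in GHW(k) is its own overapproximation. For the converse, let q be self-join-free, with core overapproximation B and h: B → q. We show that h is an isomorphism.

Self-join-freeness has three consequences.

- The homomorphism h is unique, so h∘σ = h for all σ ∈ G.
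- For every g ∈ Win(q,B), the map h∘g is the identity on dom g. Hence every atom of q is the image of an atom of B.
- Every atom containing h(b) is the image of an atom containing b. To see this, extend the winning map h(b) ↦ b.

Take a decomposition of B as in Lemma 5. Consider a node with bag β whose children correspond to the sets $C_1,\dots,C_r$, so that $N(C_i)\subseteq\beta$. We prove, from the leaves upwards, that h is injective on $\beta\cup C_1\cup\dots\cup C_r$. It is injective on β by Lemma 8, and on each $C_i\cup N(C_i)$ by induction.

Put $L_i=h(C_i)$. Then $C_i$ is a component of $B[h^{-1}(L_i)]$. By the third consequence above, $N(L_i)=h(N(C_i))$. We first show:

> (†) If σ ∈ G and $N(C_i)\subseteq N(\sigma C_i)$, then $\sigma C_i=C_i$.

For $x\in N(C_i)$, both x and σx lie in $N(\sigma C_i)=\sigma N(C_i)$, on which h is injective. They have the same image, so σx = x. Thus the map that equals σ on $C_i$ and the identity elsewhere is an endomorphism. It is a bijection because B is a core, and (†) follows.

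Suppose some v ∈ β has $h(v)\in L_i$. By Lemma 8(c), the component of $B[h^{-1}(L_i)]$ containing v is $\sigma C_i$ for some σ ∈ G. Let $x\in N(C_i)$. Then {v,x} is good and $h(x)\notin L_i$.

If k = 1, then x is adjacent to v. If k ≥ 2, apply Lemma 9 to a path from h(v) to h(x) that stays in $L_i$ until its last step. The resulting walk from v to x stays in $\sigma C_i$ until its last step. In both cases, $x\in N(\sigma C_i)$. By (†), $v\in C_i$, which is impossible because v ∈ β.

So $L_i$ misses h(β). Since $N(L_i)\subseteq h(\beta)$, it is a component of V(q)∖h(β).

If $L_i$ meets $L_j$, then $L_i=L_j$. Injectivity on β gives $N(C_i)=N(C_j)$, and Lemma 8(c) gives $C_j=\sigma C_i$ for some σ ∈ G. By (†), i = j. This completes the induction.

At the root, we conclude that h is injective on V(B). It is also onto the atoms of q. Hence q ≅ B, and q ∈ GHW(k).

Finally, deciding whether a hypergraph has generalized hypertreewidth at most k is NP-hard for every fixed k ≥ 3 [11] and for k = 2 [9]. Giving each hyperedge its own relation symbol reduces that problem to the existence problem. ∎

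### 6.3 Proof of Theorem 4

Write [2k] = {1,…,2k}. The query q has variables $x_0,\dots,x_d$ and $y_{i,a}$, for 1 ≤ i ≤ d and a ∈ [2k]. Its $4k^2d$ atoms are
$$E(x_{i-1},y_{i,a},y_{i,b})\quad(a\ne b),\qquad F(y_{i,a},x_i).$$

The query B has variables $x_w$ for words w over [2k] of length at most d, and variables $y_{w,a}$ for |w| < d. Its atoms are
$$E(x_w,y_{w,a},y_{w,b})\quad(a\ne b),\qquad F(y_{w,a},x_{wc})\quad(a\ne c).$$
Sending $x_w$ to $x_{|w|}$ and $y_{w,a}$ to $y_{|w|+1,a}$ gives B → q.

**Width.** Use the bags $\{x_w\}\cup\{y_{w,a}:a\in[2k]\}$ and $\{x_{wc}\}\cup\{y_{w,a}:a\ne c\}$, arranged along the tree of words. A bag of the first kind is covered by k E-atoms. A bag of the second kind is covered by one F-atom and k − 1 E-atoms. So B ∈ GHW(k).

**A strategy from q to B.** A word $w_1\cdots w_d$ and permutations $\pi_1,\dots,\pi_d$ of [2k] define the map
$$x_i\mapsto x_{w_1\cdots w_i},\qquad y_{i,a}\mapsto y_{w_1\cdots w_{i-1},\,\pi_i(a)} .$$
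Call a variable *beyond i* if it is $x_j$ with j ≥ i, or $y_{j,a}$ with j > i. Allow the restriction of this map to a k-covered set Y if the following holds for every i: when Y contains a variable beyond i, no $y_{i,a}\in Y$ has $\pi_i(a)=w_i$.

Allowed maps preserve atoms and are closed under restriction. For the forth property, let Y ⊆ Y′ with Y′ k-covered, and consider each i for which Y′ contains a variable beyond i.

An atom containing such a variable contains at most one of the $y_{i,a}$, and every other atom contains at most two. So Y′ omits some $y_{i,b}$. We arrange that $\pi_i(b)=w_i$ without changing the map on Y.

- If Y contains a variable beyond i, swap the values of $\pi_i$ at b and at $\pi_i^{-1}(w_i)$. Neither of the corresponding variables lies in Y.
- Otherwise the map on Y does not depend on $w_i$, and we reset $w_i$ to $\pi_i(b)$.

The restriction to Y′ is now allowed. Thus $q\to_kB$, and B is an overapproximation.

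**B is a core.** Say that there is a *step* from x to x′ if E(x,y,y′) and F(y,x′) are atoms for some y and y′. Only the root $x_\varepsilon$ starts a sequence of d steps, so every endomorphism φ fixes it.

Suppose $\varphi(x_w)=x_{w'}$ with |w| = |w′| < d. The E-atoms force $\varphi(y_{w,a})=y_{w',\pi(a)}$ for some permutation π. The F-atoms then force $\varphi(x_{wc})=x_{w'\pi(c)}$. By induction, φ is injective, so B is a core.

Every overapproximation of q is equivalent to B. It therefore has at least $|V(B)|\ge(2k)^d$ variables. ∎

## 7. What remains open

The results determine the complexity of the existence problem for k = 1 and for k given in the input. For fixed k ≥ 2 they give NP-hardness and membership in EXPTIME, and the exact complexity remains open. The exponent in the size bound of Theorem 1 has not been optimized.
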